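# Stability of the Gaussian kernel embedding on Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guella proved that the Gaussian kernel on a Hilbert space is integrally strictly positive definite, that is, its mean embedding of measures is injective. We strengthen this to an explicit stability estimate that does not depend on the dimension. It follows that the Gaussian kernel metrizes weak convergence on every Hilbert space, with no tightness assumption. We also characterize the Schoenberg kernels with constant diagonal that have this property. Finally, we determine the exact order of the modulus of stability on every compact ellipsoid.

## 1. Known results and new results

Let $H$ be a real Hilbert space, not necessarily separable. All measures are finite Radon measures, and $\mathcal P(X)$ denotes the probability measures on $X$. For a real measure $\lambda$ on $H$ put

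$$Q_\lambda(t)=\iint e^{-t|x-y|^2/2}\,d\lambda(x)\,d\lambda(y),\qquad \|\lambda\|=Q_\lambda(1)^{1/2}.$$

Thus $\|\mu-\nu\|$ is the maximum mean discrepancy (MMD) of the Gaussian kernel. The MMD of any other bounded continuous positive definite kernel is defined in the same way.

Let $\mathcal F$ be the class of 1-Lipschitz functions with values in $[0,1]$, and put

$$\beta(\mu,\nu)=\sup_{f\in\mathcal F}\int f\,d(\mu-\nu).$$

On probability measures, $\beta$ is the Wasserstein distance for the cost $\min(|x-y|,1)$. For every metric space $X$ it metrizes the weak topology of $\mathcal P(X)$ [2, §8.3].

### Previous work

**Injectivity.** Christmann and Steinwart [4] proved that the Gaussian kernel is universal on compact subsets of $H$. The main theorem of Guella [5, Theorem 3.2] says that $\|\lambda\|=0$ implies $\lambda=0$. He deduces the corresponding result for Schoenberg kernels $e^{-\gamma}$ and for hyperbolic spaces. For separable $H$, see also Wynne and Duncan [16], who treat probability measures, and Ziegel, Ginsbourger and Dümbgen [17], who treat signed measures and also kernels on Banach spaces.

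**Topology.** On locally compact spaces, Sriperumbudur [11] and Simon-Gabriel, Barp, Schölkopf and Mackey [10] showed that continuous integrally strictly positive definite $C_0$ kernels metrize weak convergence. This does not apply when $\dim H=\infty$, since then $C_0(H)=\{0\}$. In that case MMD convergence is known to imply weak convergence for sequences assumed to be tight [16].

**Rates.** In $\mathbb R^d$, Vayer and Gribonval [13] bound Wasserstein distances by powers of MMDs on restricted classes of measures. Logarithmic estimates for the related Gaussian deconvolution problem are known in fixed dimension [9], including the $\log\log/\log$ rate on an interval [15]. I know of no estimate for general measures in infinite dimension.

### New results

**Theorem A.** Let $0<\varepsilon\le1$ and $N\ge2$. Suppose $\mu\in\mathcal P(H)$ gives mass at least $1-\varepsilon^2$ to a union of at most $N$ closed balls of radius $\varepsilon$. Then, for every positive measure $\nu$ of mass at most 1,

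$$\|\mu-\nu\|\le\exp\!\big(-10^5\,\varepsilon^{-2}\log^3(N/\varepsilon)\big)\quad\Longrightarrow\quad\beta(\mu,\nu)\le25\,\varepsilon .$$

The statement becomes false if the threshold is replaced by $\exp(-C\varepsilon^{-p}\log^q(N/\varepsilon))$, where $C,p,q$ are any positive constants with $p<2$ or $q<2$.

Guella's theorem is the case of zero discrepancy. Indeed, suppose that $\lambda\ne0$ is real and $\|\lambda\|=0$. After multiplying $\lambda$ by a constant, $\mu=\lambda^+$ is a probability measure and $\nu=\lambda^-$ has mass at most 1. Since $\mu$ is Radon, a suitable $N$ exists for every $\varepsilon$, so $\beta(\mu,\nu)=0$. Hence $\mu\le\nu$, contradicting $\mu\perp\nu$. Complex measures are handled through their real and imaginary parts.

Let $\gamma$ be a real conditionally negative definite kernel with $\gamma(x,x)=0$. By Schoenberg's theorem, $\gamma(x,y)=|h(x)-h(y)|^2$ for some map $h$ into a Hilbert space. Theorem A involves only distances, so it holds verbatim for the kernel $e^{-\gamma/2}$ whenever the metric of the space is $\sqrt\gamma$.

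**Theorem B.** Let $X$ be a completely regular Hausdorff space, and let $\gamma$ be a continuous real conditionally negative definite kernel on $X$ with $\gamma(x,x)=0$. Let $\psi$ be continuous, completely monotone and nonconstant on $[0,\infty)$. The MMD of $\psi\circ\gamma$ metrizes the weak topology of $\mathcal P(X)$ if and only if $\sqrt\gamma$ is a metric inducing the topology of $X$.

In particular, each of the following kernels metrizes weak convergence:

- the Gaussian, Laplace, Matérn and inverse multiquadric kernels on any Hilbert space;
- $\exp(-\|x-y\|_p^r)$ on $L^p$, for $1\le p\le2$ and $0<r\le p$;
- $\operatorname{sech}^r d(x,y)$, for $r>0$, on real hyperbolic space of any dimension (take $\gamma=\log\cosh d$, as in [5, §6]).

Theorem B is not a formal consequence of injectivity. On the unit ball of $\ell^2$, the kernel $e^{\langle x,y\rangle}$ is integrally strictly positive definite, and its MMD induces the norm topology on point masses. Yet the squared MMD between $\frac1n\sum_{j\le n}\delta_{e_j}$ and $\delta_0$ is $(e-1)/n$, while these measures do not converge weakly to $\delta_0$.

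For the sharp result, let $a_1\ge a_2\ge\dots\ge0$ with $a_1>0$. Take orthonormal vectors $e_j\in H$, one for each nonzero $a_j$, and put

$$E=\Big\{\sum_j a_ju_je_j:\ \sum_j u_j^2\le1\Big\},\qquad \bar a_n=\frac{a_1+\dots+a_n}{n},$$

$$\omega_E(\delta)=\sup\big\{\beta(\mu,\nu):\ \mu\in\mathcal P(E),\ \nu\in\mathcal P(H),\ \|\mu-\nu\|\le\delta\big\}.$$

**Theorem C.** There are $c,C,\delta_0>0$, depending only on $a_1$, such that for $0<\delta\le\delta_0$,

$$c\,\bar a_{n(\delta)}\le\omega_E(\delta)\le C\,\bar a_{n(\delta)},\qquad n(\delta)=\Big\lceil\frac{\log(1/\delta)}{\log\log(1/\delta)}\Big\rceil .$$

The lower bound holds already for finitely supported $\mu,\nu\in\mathcal P(E)$.

Write $L=\log(1/\delta)$. For the unit ball of $\mathbb R^d$ the order is $\min(1,d\log L/L)$, with absolute constants. For the Sobolev ellipsoids $a_j=j^{-s}$,

$$\omega_E(\delta)\asymp\begin{cases}(\log L/L)^s,&0<s<1,\\ (\log L)^2/L,&s=1,\\ \log L/L,&s>1.\end{cases}$$

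In general, the one-dimensional rate $\log L/L$ holds exactly when $\sum a_j<\infty$.

## 2. Two lemmas

Let $V\subset H$ be a finite-dimensional subspace with orthogonal projection $P$. For a measure $\lambda$ on $H$, define a measure $\lambda'$ on $V$ by

$$\lambda'=P_*(w\lambda),\qquad w(x)=e^{-|x-Px|^2/2}.$$

We use the tensor expansion that underlies [4, 5]:

$$\|\lambda\|^2=\sum_{j\ge0}\frac{|M_j(\lambda)|^2}{j!},\qquad M_j(\lambda)=\int x^{\otimes j}e^{-|x|^2/2}\,d\lambda(x)\in H^{\otimes j}.\tag{1}$$

It follows by expanding $e^{\langle x,y\rangle}$. Dominated convergence applies because $e^{|\langle x,y\rangle|}\le e^{(|x|^2+|y|^2)/2}$.

**Lemma 1.** We have $\|\lambda'\|\le\|\lambda\|$. If $\mu,\nu$ are positive measures of mass at most 1, and $\mu'(V),\nu'(V)\ge1-\eta^2$ with $\eta\ge0$, then

$$\beta(\mu,\nu)\le\beta(\mu',\nu')+6\eta .$$

*Proof.* The first claim follows from (1) and $M_j(\lambda')=P^{\otimes j}M_j(\lambda)$.

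Since $\min(r,1)^2\le3(1-e^{-r^2/2})$ for $r\ge0$, every $f\in\mathcal F$ satisfies

$$|f(x)-w(x)f(Px)|\le\min(|x-Px|,1)+1-w(x)\le3\sqrt{1-w(x)}.$$

Also $\int(1-w)\,d\mu=\mu(H)-\mu'(V)\le\eta^2$. By Cauchy–Schwarz, $|\int f\,d\mu-\int f\,d\mu'|\le3\eta$. The same holds for $\nu$. ∎

The next lemma is an instance of the two-constants principle of complex analysis. Its point is that the dimension enters only through its logarithm.

**Lemma 2.** Let $N\ge2$, $T\ge1$ and $0<\delta<1$. Let $\lambda$ be a real measure of total variation at most 2 on a Euclidean space of dimension $D\le N$, with $\|\lambda\|\le\delta$. Then

$$Q_\lambda(t)^{1/2}\le2\,\delta^{1/(T\log(4eN))}\qquad(1/T\le t\le T).$$

*Proof.* The function

$$t^{D/2}Q_\lambda(t)=(2\pi)^{-D/2}\int|\hat\lambda(\xi)|^2e^{-|\xi|^2/(2t)}\,d\xi$$

is nondecreasing in $t>0$. So on $I=[1-1/N,1]$ we have $0\le Q_\lambda\le(1-1/N)^{-N/2}\delta^2\le2\delta^2$. Moreover, $Q_\lambda$ is holomorphic on $\operatorname{Re}z>0$, with $|Q_\lambda|\le4$ there.

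Put

$$U(z)=N\int_I\log\Big|\frac{z+s}{z-s}\Big|\,ds.$$

This function is continuous on the closed right half-plane and harmonic in the open half-plane off $I$. It vanishes on the imaginary axis and at infinity. On $I$,

$$U\le\log2+N\int_{|s|\le1/(2N)}\log\frac1{|s|}\,ds=\log(4eN).$$

The maximum principle for subharmonic functions therefore gives

$$\log\frac{|Q_\lambda(z)|}4+\frac{2\log(1/\delta)}{\log(4eN)}\,U(z)\le0\qquad(\operatorname{Re}z>0).$$

For $t\in[1/T,T]$ and $s\in I\subset[\frac12,1]$ we have $\log\big|\frac{t+s}{t-s}\big|\ge2\min(t/s,s/t)\ge1/T$. Hence $U(t)\ge1/T$, and the claim follows. ∎

## 3. The estimate in Theorem A

Put $\ell=\log(N/\varepsilon)\ge\log2$ and $\delta=\exp(-10^5\varepsilon^{-2}\ell^3)$. Let $S$ be the set of centres of the balls, and apply Section 2 with $V=\operatorname{span}S$. The measure $\lambda'=\mu'-\nu'$ satisfies $\|\lambda'\|\le\delta$.

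### Step 1: little mass is lost in the projection

We use the finite-rank projection argument behind Vybíral's variant of the Schur product theorem [14].

Let $\phi$ be a feature map on $V$ with $\langle\phi(u),\phi(v)\rangle=e^{-|u-v|^2/4}$. Let $(v_i)$ be an orthonormal basis of $\operatorname{span}\phi(S)$, and define

$$g_0(u)=\sum_i\langle v_i,\phi(u)\rangle^2=\Big\langle\sum_iv_i\otimes v_i,\ \phi(u)\otimes\phi(u)\Big\rangle .$$

This is the squared norm of the projection of the unit vector $\phi(u)$ onto a subspace containing every $\phi(s)$, $s\in S$. Hence

$$e^{-\operatorname{dist}(u,S)^2/2}\le g_0(u)\le1 .$$

Since $\phi\otimes\phi$ is a feature map for $e^{-|u-v|^2/2}$, we have

$$\Big|\int g_0\,d\lambda'\Big|\le\sqrt N\,\delta\le\varepsilon^2/2.$$

By Pythagoras,

$$\int g_0\,d\mu'\ge\int e^{-\operatorname{dist}(x,S)^2/2}\,d\mu(x)\ge1-\tfrac32\varepsilon^2 .$$

Thus $\mu'(V)$ and $\nu'(V)$ are both at least $1-2\varepsilon^2$, and Lemma 1 gives

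$$\beta(\mu,\nu)\le\beta(\mu',\nu')+9\varepsilon.\tag{2}$$

### Step 2: a test function from a random projection

We use a Johnson–Lindenstrauss map [6]. Let $d=\lceil4\ell\rceil$, so that $Ne^{-d/4}\le\varepsilon$. Let $G:V\to\mathbb R^d$ have independent $\mathcal N(0,1/d)$ entries in an orthonormal basis of $V$. Let $Z\sim\mathcal N(0,\varepsilon^2I_d/d)$ be independent of $G$.

Let $Y$ have the law of $\chi_d^2/d$. The Chernoff bound $(\theta e^{1-\theta})^{d/2}$ holds for $\mathbb P(Y\le\theta)$ when $\theta<1$, and for $\mathbb P(Y\ge\theta)$ when $\theta>1$. It gives

$$\mathbb P(Y\le\tfrac14)\le e^{-d/4},\qquad\mathbb P(Y\ge4)\le e^{-d/4},\qquad\mathbb P\big(Y\notin[\tfrac1{200},200]\big)\le2\cdot8^{-d}.\tag{3}$$

Fix $f\in\mathcal F$. For $y\in\mathbb R^d$ and $u\in V$ define

$$f_G(y)=\max_{s\in S}f(s)\,\mathbf 1\{|y-Gs|\le3\varepsilon\},\qquad g(u)=\mathbb E\,f_G(Gu+Z).$$

The variable $|G(u-s)+Z|^2$ has the law of $(|u-s|^2+\varepsilon^2)Y$. By (3), the event $|Gu+Z-Gs|\le3\varepsilon$ has probability at most $e^{-d/4}$ if $|u-s|>6\varepsilon$. It has probability at least $1-e^{-d/4}$ if $|u-s|\le\varepsilon$. With a union bound over $S$, we obtain

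$$0\le g\le f+7\varepsilon\ \text{ on }V,\qquad g\ge f-2\varepsilon\ \text{ on }\{\operatorname{dist}(\cdot,S)\le\varepsilon\}.$$

The complement of the last set has $\mu'$-measure at most $\varepsilon^2$, because $\operatorname{dist}(Px,S)\le\operatorname{dist}(x,S)$. Therefore

$$\int f\,d\lambda'\le\int g\,d\lambda'+10\varepsilon.\tag{4}$$

### Step 3: the Fourier estimate

Let $\xi\sim\mathcal N(0,d\varepsilon^{-2}I_d)$ be independent of $G$. By Fourier inversion,

$$\mathbb E_Zf_G(y+Z)=\Big(\frac d{2\pi\varepsilon^2}\Big)^{d/2}\,\mathbb E_\xi\big[\hat f_G(\xi)e^{i\langle\xi,y\rangle}\big].$$

A ball of radius $r$ in $\mathbb R^d$ has volume at most $(2\pi er^2/d)^{d/2}$. Hence $|\hat f_G|\le N(18\pi e\varepsilon^2/d)^{d/2}$. For fixed $\xi$,

$$\mathbb E_G\Big|\int e^{i\langle\xi,Gu\rangle}d\lambda'(u)\Big|^2=Q_{\lambda'}(|\xi|^2/d),$$

and $|\xi|^2/d$ has the law of $d\varepsilon^{-2}Y$. Since $9e<25$, Fubini and Cauchy–Schwarz give

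$$\Big|\int g\,d\lambda'\Big|\le N5^d\;\mathbb E\big[Q_{\lambda'}(d\varepsilon^{-2}Y)^{1/2}\big].\tag{5}$$

Take $T=200d\varepsilon^{-2}$. Since $d\le6\ell$ and $\log(4eN)\le5\ell$,

$$T\log(4eN)\cdot d\log8\le10^5\varepsilon^{-2}\ell^3=\log(1/\delta).$$

By Lemma 2, the integrand on the right of (5) is at most $2\cdot8^{-d}$ when $Y\in[\frac1{200},200]$. It is always at most 2. So (3) yields

$$\Big|\int g\,d\lambda'\Big|\le6N(5/8)^d\le6Ne^{-d/4}\le6\varepsilon .$$

Together with (2) and (4), this gives $\beta(\mu,\nu)\le25\varepsilon$. ∎

The optimality assertion is proved in Section 5.

## 4. Proof of Theorem B

By Bernstein's theorem, $\psi(s)=\int_{[0,\infty)}e^{-ts/2}\,d\rho(t)$ for a finite positive measure $\rho$ with $\rho((0,\infty))>0$. Write $\Delta$ for the MMD of $\psi\circ\gamma$.

**Necessity.** The map $x\mapsto\delta_x$ is a topological embedding of $X$ in $\mathcal P(X)$, and

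$$\Delta(\delta_x,\delta_y)^2=2\psi(0)-2\psi(\gamma(x,y)).$$

Since $\psi$ is continuous and strictly decreasing, the pseudometrics $\Delta(\delta_x,\delta_y)$ and $\sqrt{\gamma(x,y)}$ have the same zeros and induce the same topology. This proves necessity.

**Sufficiency.** By Schoenberg's theorem we may assume that $X\subset H$ and $\gamma(x,y)=|x-y|^2$. Radon measures on $X$ push forward to Radon measures on $H$. This does not change $\beta$, since functions in $\mathcal F$ extend from $X$ to $H$. We have

$$\Delta(\mu,\nu)^2=\int Q_{\mu-\nu}(t)\,d\rho(t).$$

The function $x\mapsto e^{-t|x-y|^2/2}$ is $\sqrt t$-Lipschitz with values in $[0,1]$. Hence

$$Q_{\mu-\nu}(t)\le\min\{4,\ 2(1+\sqrt t)\,\beta(\mu,\nu)\}.$$

By dominated convergence, $\Delta\to0$ as $\beta\to0$.

Conversely, fix $\mu\in\mathcal P(X)$ and $0<\varepsilon\le1$. Choose $0<t_0\le1\le t_1$ with $\rho([t_0,t_1])>0$. Choose $N\ge2$ balls of radius $\varepsilon/\sqrt{t_1}$ carrying $\mu$-mass at least $1-\varepsilon^2$. Let $\delta$ be the threshold of Theorem A for $N$ and $\varepsilon$.

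If $\Delta(\mu,\nu)^2<\rho([t_0,t_1])\,\delta^2$, then $Q_{\mu-\nu}(t)\le\delta^2$ for some $t\in[t_0,t_1]$. Apply Theorem A to the images of $\mu$ and $\nu$ under $x\mapsto\sqrt t\,x$. For $f\in\mathcal F$, the function $\sqrt{t_0}\,f(\cdot/\sqrt t)$ lies in $\mathcal F$. So $\beta(\mu,\nu)\le25\varepsilon/\sqrt{t_0}$. Since $t_0$ does not depend on $\varepsilon$, the metrics $\Delta$ and $\beta$ induce the same topology. ∎

## 5. Separated measures with equal moments

Say that probability measures *match to degree $m$* if they give the same integral to every polynomial of degree at most $m$. Note that if two probability measures have supports at distance at least $r$, then $\beta\ge\min(1,r)$. To see this, test with the truncated distance to one of the supports.

**Lemma 3.** If $\mu,\nu$ are supported in a ball of radius $R$ and match to degree $2m\ge2$, then $\|\mu-\nu\|^2\le4(2eR^2/m)^m$.

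*Proof.* Put $s=|x-y|^2/2\le2R^2$. The polynomial $\sum_{j<m}(-s)^j/j!$ has degree less than $2m$ in $x$, so $\mu-\nu$ annihilates it. It differs from $e^{-s}$ by at most $s^m/m!\le(2eR^2/m)^m$. ∎

**Lemma 4.** Let $d\ge1$, $m\ge0$ and $M=\binom{m+d}d$. The unit ball of $\mathbb R^d$ carries $2^d$ probability measures, each with at most $M$ atoms, which match to degree $m$ and whose supports are at pairwise distance at least

$$r=\frac d{6(m+d)}.$$

*Proof.* By volume comparison, a maximal $r$-separated subset of the ball has at least $r^{-d}$ points. Since $M\le(e(m+d)/d)^d$, we have $r^{-d}\ge2^dM$. Send each point to the vector in $\mathbb R^{M-1}$ of its nonconstant monomials of degree at most $m$.

Tverberg's theorem [12] says that a family of at least $(q-1)M+1$ points of $\mathbb R^{M-1}$ can be partitioned into $q$ parts whose convex hulls share a point. Apply it with $q=2^d$. By Carathéodory's theorem, the common point is a convex combination of at most $M$ points of each part. These combinations are the required measures. ∎

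**Optimality in Theorem A.** Let $m\ge d^2$. Take two measures from Lemma 4 that match to degree $2m$, and dilate them by $R=\sqrt m/4$. Then

$$\|\mu-\nu\|^2\le4(e/8)^m\le4e^{-m},\qquad\beta(\mu,\nu)\ge\frac d{72\sqrt m}.$$

The hypothesis on $\mu$ holds with $N=(2m+1)^d$ and $\varepsilon=d/(2000\sqrt m)$, and we have $\beta(\mu,\nu)>25\varepsilon$.

If $p<2$, take $d=1$ and let $m\to\infty$. If $q<2$, take $m=d^2\to\infty$. In both cases $\varepsilon^{-p}\log^q(N/\varepsilon)=o(m)$, so the modified statement fails. ∎

Applying Lemma 4 to a single ball inside $E$ loses a logarithm when $a_j=1/j$. To get the exact order we combine balls of all dyadic dimensions by secret sharing. The next lemma is the Benaloh–Leichter construction [1] applied to a decision tree. A connection between secret sharing and polynomial approximation appears in [3].

**Lemma 5.** Let $\mathcal A$ be an upward closed family of subsets of $\{0,\dots,K\}$ with $\emptyset\notin\mathcal A$. There are random vectors $\sigma^b=(\sigma^b_0,\dots,\sigma^b_K)$, for $b\in\{0,1\}$, with $\sigma_k^b\in\{0,1\}^{2^k}$, such that the laws of $(\sigma^0_k)_{k\in J}$ and $(\sigma^1_k)_{k\in J}$

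- are equal if $J\notin\mathcal A$;
- have disjoint supports if $J\in\mathcal A$.

*Proof.* Regard $\sigma_k^b$ as the share of the secret bit $b$ given to party $k$. We induct on the number of parties, the case of no parties being trivial. Define families of subsets of $\{1,\dots,K\}$ by

$$\mathcal A_0=\{J:J\in\mathcal A\}\ \subset\ \mathcal A_1=\{J:J\cup\{0\}\in\mathcal A\}.$$

In a scheme for these $K$ parties given by the induction hypothesis, party $k$ receives $2^{k-1}$ bits.

If $\{0\}\in\mathcal A$, give $b$ to party 0. Share $b$ among the others according to $\mathcal A_0$, and pad their shares with zeros. Both properties are clear.

Otherwise, give party 0 a fair random bit $r$. Among the others, share $b$ according to $\mathcal A_0$. With fresh randomness, also share $b\oplus r$ according to $\mathcal A_1$. Every set in $\mathcal A$ can then recover $b$.

Now let $J\notin\mathcal A$. If $0\in J$, then $J\setminus\{0\}$ lies in neither family, so both sharings, restricted to it, have laws independent of $(b,r)$. If $0\notin J$, the first sharing restricted to $J$ has a law independent of $b$. The second is an independent sharing of the fair bit $b\oplus r$. In both cases the joint law of the shares held by $J$ does not depend on $b$. ∎

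**Proposition 6.** For every $n\ge1$ there are finitely supported $\mu_0,\mu_1\in\mathcal P(E)$ which match to degree $n$ and whose supports are at distance at least $\bar a_n/102$.

*Proof.* Put $\alpha=\bar a_n$ and $b_k=a_{2^{k+1}-1}$. Let $K$ be the largest integer with $2^K\le n$ and $b_K\ge\alpha/4$. It exists because $b_0=a_1\ge\alpha$. Put $A=\sum_{k\le K}2^kb_k$.

By maximality of $K$, we have $a_j<\alpha/4$ for $2^{K+2}\le j\le n$. Also

$$\sum_{j<2^{K+2}}a_j\le a_1+\sum_{k\le K}2^{k+1}b_k\le3A.$$

Hence $n\alpha\le3A+n\alpha/4$, that is, $A\ge n\alpha/4$.

*Construction.* For $0\le k\le K$ set

$$\pi_k=2^kb_k/A,\qquad m_k=\lfloor2n\pi_k\rfloor,\qquad V_k=\operatorname{span}\{e_j:2^k\le j<2^{k+1}\}.$$

Let $B_k\subset V_k$ be the ball with centre 0 and radius $\sqrt{\pi_k}\,b_k$. Since $\sum\pi_k=1$ and $a_j\ge b_k$ on the $k$-th block, we have $B_0+\dots+B_K\subset E$.

Lemma 4 gives probability measures $\rho_{k,s}$ on $B_k$, indexed by $s\in\{0,1\}^{2^k}$, which match to degree $m_k$. Their supports are at pairwise distance at least

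$$\frac{\sqrt{\pi_k}\,b_k\,2^k}{6(2n\pi_k+2^k)}=\frac{\sqrt{\pi_k}}{6(2n/A+1/b_k)}\ge\frac{\alpha\sqrt{\pi_k}}{72}.\tag{6}$$

Apply Lemma 5 to $\mathcal A=\{J:\sum_{k\in J}\pi_k>\frac12\}$. On $V_0\oplus\dots\oplus V_K$ define

$$\mu_b=\mathbb E\bigotimes_{k=0}^K\rho_{k,\sigma_k^b}\qquad(b=0,1).$$

*Moments.* Write a monomial of degree at most $n$ as $\prod_kq_k$, where $q_k$ is a monomial on $V_k$. Let $J=\{k:\deg q_k>m_k\}$. For $k\in J$ we have $\deg q_k>2n\pi_k$. So $\sum_{k\in J}\pi_k\le\frac12$, and $J\notin\mathcal A$.

The product $\prod_k\int q_k\,d\rho_{k,s_k}$ depends only on $(s_k)_{k\in J}$. It therefore has the same expectation under $\sigma^0$ and $\sigma^1$.

*Separation.* Let $s^0$ and $s^1$ be values that $\sigma^0$ and $\sigma^1$, respectively, take with positive probability. The set of indices where they agree cannot belong to $\mathcal A$. So they differ on a set of $\pi$-weight at least $\frac12$. By (6) and orthogonality of the blocks, the supports of $\mu_0$ and $\mu_1$ are at distance at least $\alpha/(72\sqrt2)\ge\alpha/102$. ∎

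## 6. Proof of Theorem C

In this section $c$ and $C$ depend only on $a_1$, and $L=\log(1/\delta)$. The sequence $\bar a_n$ is nonincreasing and $n\bar a_n$ is nondecreasing. So changing $n$ by a bounded factor changes $\bar a_n$ by a bounded factor.

### Lower bound

Let $m=\lceil3L/\log L\rceil$, and apply Proposition 6 with $n=2m$. Since $m\log m\sim3L$, Lemma 3 gives $\|\mu_0-\mu_1\|\le\delta$ for small $\delta$. Hence

$$\omega_E(\delta)\ge\min(1,\bar a_{2m}/102)\ge c\,\bar a_{n(\delta)}.$$

### Upper bound

Let $n\ge2$ be even, and put $\alpha=\bar a_n\ge a_1/n$. Let $d$ be the largest $j\le n$ with $a_j\ge\alpha$, and let $V=\operatorname{span}(e_1,\dots,e_d)$. Then $a_j\le\alpha$ for all $j>d$, so

$$Px\in E\cap V\quad\text{and}\quad|x-Px|\le\alpha\qquad(x\in E).\tag{7}$$

For $u\in V$ write $|u|_E^2=\sum_{j\le d}u_j^2/a_j^2$.

**Lemma 7.** Let $h:V\to\mathbb R$ be bounded and Lipschitz. There is a polynomial $p$ of degree at most $n$, with coefficients bounded in absolute value by $n^{Cn}\|h\|_\infty$, such that

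$$p\le h+\theta\ \text{ on }V,\qquad p\ge h-\theta\ \text{ on }E\cap V.$$

Here $\theta=C_0\,\alpha\operatorname{Lip}(h)+2^{1-n}\|h\|_\infty$, and $C_0$ is an absolute constant.

*Proof.* We use Jackson's smoothing with a different frequency in each coordinate. Put $\Omega_j=\frac16\sqrt{n/(\alpha a_j)}$ for $j\le d$. Since $\sum_{j\le d}a_j\le n\alpha$,

$$\sum_j\Omega_j^{-2}\le36\alpha^2,\qquad\sum_ja_j^2\Omega_j^2\le(n/6)^2.\tag{8}$$

Let $X_1,\dots,X_d$ be independent, with density proportional to $(\sin(x/4)/x)^4$. This density has a finite second moment, and its Fourier transform is supported in $[-1,1]$. Define

$$F(u)=\mathbb E\,h\Big(u+\sum_j\frac{X_j}{\Omega_j}e_j\Big).$$

By (8), $|F-h|\le C_0\,\alpha\operatorname{Lip}(h)$. The spectrum of $F$ lies in $\prod_j[-\Omega_j,\Omega_j]$. Bernstein's inequality in each variable therefore gives, for every multi-index $\kappa$,

$$\|\partial^\kappa F\|_\infty\le\Omega^\kappa\|h\|_\infty.\tag{9}$$

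Let $F_n$ be the Taylor polynomial of $F$ at 0 of degree $n-1$. By (9), Cauchy–Schwarz and (8), for all $u\in V$,

$$|F(u)-F_n(u)|\le\|h\|_\infty\frac{(\sum_j\Omega_j|u_j|)^n}{n!}\le\|h\|_\infty\frac{(n/6)^n}{n!}|u|_E^n\le2^{-n}\|h\|_\infty|u|_E^n .$$

Since $n$ is even, $p(u)=F_n(u)-2^{-n}\|h\|_\infty|u|_E^n$ is a polynomial. It satisfies both required inequalities. The bound on its coefficients follows from (9), from $\Omega_j\le n^{3/2}/a_1$, and from $\sum_{j\le d}a_j^{-2}\le n^3/a_1^2$. ∎

Now let $\mu\in\mathcal P(E)$ and $\nu\in\mathcal P(H)$ satisfy $\|\mu-\nu\|\le\delta$. Put $\lambda'=\mu'-\nu'$. By (7), $\mu'$ is supported in $E\cap V$ and has mass at least $1-\alpha^2/2$.

By (1) and Lemma 1, every monomial of degree at most $n$ satisfies $|\int u^\kappa e^{-|u|^2/2}d\lambda'|\le\sqrt{n!}\,\delta$. There are at most $4^n$ such monomials. So if $p$ has degree at most $n$ and coefficients bounded by $B$, then

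$$\Big|\int p(u)\,e^{-|u|^2/2}\,d\lambda'(u)\Big|\le(4n)^nB\,\delta.\tag{10}$$

*The mass of $\nu'$.* Let $p_0(u)=\sum_{j<n/2}(|u|^2/2)^j/j!$. Its coefficients lie in $[0,1]$, and $p_0(u)e^{-|u|^2/2}\le1$ everywhere. On $E\cap V$,

$$1-p_0(u)e^{-|u|^2/2}\le\frac{(a_1^2/2)^{n/2}}{(n/2)!}\le C\Big(\frac{a_1}n\Big)^2\le C\alpha^2 .$$

So (10) gives

$$\nu'(V)\ge1-C\alpha^2-(4n)^n\delta.\tag{11}$$

*Test functions.* Given $f\in\mathcal F$, apply Lemma 7 to

$$h(u)=f(u)\exp\big(\min(|u|,a_1)^2/2\big).$$

Both $\|h\|_\infty$ and $\operatorname{Lip}(h)$ are at most $C$, so $\theta\le C\alpha$. We have $h(u)e^{-|u|^2/2}\le f(u)$ on $V$, with equality on $E\cap V$. Therefore

$$\int f\,d\lambda'\le\int p(u)\,e^{-|u|^2/2}\,d\lambda'(u)+2\theta\le n^{Cn}\delta+C\alpha.\tag{12}$$

Since $\alpha\ge a_1/n$, there is a constant $C_1=C_1(a_1)$ such that, when $\delta\le n^{-C_1n}$, the terms containing $\delta$ in (11) and (12) are at most $\min(\alpha,\alpha^2)$. Lemma 1, with $\eta=C\alpha$, then gives $\beta(\mu,\nu)\le C\bar a_n$.

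Finally, take $n$ to be the largest even integer with $C_1n\log n\le L$. For small $\delta$ it is comparable to $n(\delta)$, and the upper bound follows. ∎

## 7. A by-product and an open point

Newman and Shapiro [8] proved that 1-Lipschitz functions on the unit ball of $\mathbb R^d$ can be approximated by polynomials of degree $n$ with error $O(d/n)$. The dual statement on an interval, for measures with matching moments, is in [7]. Our arguments give the sharp extension to ellipsoids.

**Corollary D.** For all $n\ge1$, with absolute constants,

$$\sup_{\operatorname{Lip}(f)\le1}\ \inf_{\deg p\le n}\ \sup_E|f-p|\ \asymp\ \frac{a_1+\dots+a_n}n .$$

*Proof.* For the lower bound, take $f=\operatorname{dist}(\cdot,\operatorname{supp}\mu_1)$, with $\mu_0,\mu_1$ from Proposition 6. Every $p$ of degree at most $n$ satisfies $\int(f-p)\,d(\mu_0-\mu_1)\ge\bar a_n/102$. So the error is at least $\bar a_n/204$.

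For the upper bound, subtract $f(0)$ and truncate at $\pm a_1$. The truncation does not change the function on $E$. For even $n$, Lemma 7, (7) and $a_1\le n\bar a_n$ show that $p\circ P$ has error at most $(C_0+2)\bar a_n$. For odd $n\ge3$ use degree $n-1$, and for $n=1$ use a constant. ∎

Theorem C is sharp up to constants, and the power $\varepsilon^{-2}$ in Theorem A is optimal. I have not determined the optimal power of the logarithm in Theorem A. The results above place it between 2 and 3.
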